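\documentclass[reqno,12pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\Lone}{\mathcal L_1}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}

\title[Witten Lindbladians in all dimensions]
{Optimal relaxation, and its failure, for Witten Lindbladians in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

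\begin{abstract}
Becker and Zworski proved that the one-dimensional Witten Lindbladian relaxes in trace norm at the rate $\gamma_h$ given by the spectral gap of the Witten Laplacian, and they left higher dimensions open. We find the optimal exponent in every dimension. It is the smaller of $\gamma_h$ and the rate at which two Langevin trajectories driven by the same noise come together. It equals $\gamma_h$ for every convex potential, and it is $(1+o(1))\gamma_h$, as $h\to0$, for multiwell Morse potentials with a unique global minimum. For general potentials the one-dimensional theorem fails in every dimension $n\geq2$. We construct a radial potential in the plane, quadratic outside a compact set, for which no other state converges to the stationary state.
\end{abstract}

\maketitle

\section{Statement of the results and motivation}
\label{s:int}

The Witten Lindbladian on $\RR^n$ is
\begin{equation}
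\cL T=\frac1h\sum_{j=1}^n\big(a_jTa_j^*-\tfrac12(a_j^*a_jT+Ta_j^*a_j)\big),
\qquad a_j:=h\partial_{x_j}+\partial_{x_j}V .
\label{eq:L}
\end{equation}
The potential satisfies \eqref{eq:assV} below, and a constant is added to it so that $\nu:=e^{-V/h}$ has norm one in $L^2(\RR^n)$. We put
\[
d\mu:=\nu^2dx,\qquad \Pi:=|\nu\ra\la\nu|,\qquad H:=\sum_j a_j^*a_j,\qquad
\gamma_h:=\frac{\inf(\Spec(H)\setminus\{0\})}{2h}.
\]
For $n=1$, Becker and Zworski \cite{BZ} showed that $e^{t\cL}T\to\Pi$ in the trace norm $\|\cdot\|_{\Lone}$ with the optimal exponent $\gamma_h$. They posed the extension to higher dimensions as a problem \cite[\S1, Remark 1]{BZ}.

Our initial data are those of \cite[Theorem 2]{BZ}. A \emph{state} is an operator $T\geq0$ with $\tr T=1$. It can be written as $T=\sum_j|\nu f_j\ra\la\nu f_j|$ with $F=(f_j)_j\in L^2(\mu;\ell^2)$. Then $d(x):=\|F(x)\|^2$ is the density of its position distribution with respect to $\mu$, and $\tr HT=h^2\int\|\nabla F\|^2d\mu$. For $1<q\leq\infty$ we set
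\[
N_q(T):=\tr HT+\|d\|_{L^q(\mu)}\in[1,\infty].
\]

In higher dimensions a second exponent competes with $\gamma_h$. Let $X_t,Y_t$ solve
\begin{equation}
dX_t=-\nabla V(X_t)\,dt+\sqrt h\,dW_t,\qquad
dY_t=-\nabla V(Y_t)\,dt+\sqrt h\,dW_t,
\label{eq:SDE}
\end{equation}
with the \emph{same} Brownian motion $W$. Here $X_0,Y_0,W$ are independent and $X_0,Y_0$ have law $\mu$. With $Z_t:=X_t-Y_t$, define
\begin{equation}
D(t):=\EE\big(1-e^{-|Z_t|^2}\big),\qquad
\sigma_h:=\liminf_{t\to\infty}\frac{-\log D(t)}t,\qquad
\Gamma_h:=\min(\gamma_h,\sigma_h).
\label{eq:sigma}
\end{equation}

\begin{theo}
\label{t:rate}
Let $n\geq1$ and $1<q\leq\infty$. If $0\leq\theta\leq\gamma_h$ and $\theta<\sigma_h$, then there is $C=C(h,V,q,\theta)$ such that, for all states $T$,
\begin{equation}
\|e^{t\cL}T-\Pi\|_{\Lone}\leq Ce^{-\theta t}N_q(T),\qquad t\geq0 .
\label{eq:main}
\end{equation}
The estimate is false for every $\theta>\Gamma_h$, so $\Gamma_h$ is the optimal exponent. Moreover, $e^{t\cL}T\to\Pi$ for all states $T$ if and only if $D(t)\to0$.
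\end{theo}

The next theorem compares $\Gamma_h$ with $\gamma_h$. When $h$ varies, $V$ is fixed up to its normalizing constant.

\begin{theo}
\label{t:gap}
Let $n\geq1$.
\begin{enumerate}
\item[(a)] If $V$ is convex, then $\sigma_h>\gamma_h$ for every $h>0$. Hence \eqref{eq:main} holds with $\theta=\gamma_h$, and this exponent is optimal.
\item[(b)] The same holds for small $h$ if $V$ has exactly one critical point, a nondegenerate minimum.
\item[(c)] If the global minimum of $V$ is unique and nondegenerate, then there is $c>0$ such that $c\gamma_h\leq\Gamma_h\leq\gamma_h$ for small $h$.
\item[(d)] If $V$ is a Morse function with a unique global minimum and at least one other local minimum, then $\Gamma_h/\gamma_h\to1$ as $h\to0$.
\end{enumerate}
\end{theo}

Without some such hypothesis there need not be any relaxation.

\begin{theo}
\label{t:fail}
For every $h>0$ there is a smooth radial potential $V$ on $\RR^2$, equal to $|x|^2/2+\mathrm{const}$ outside a compact set, such that
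\[
\lim_{t\to\infty}\tr(\Pi\,e^{t\cL}T)<1\qquad\text{for every state }T\neq\Pi .
\]
For every $n\geq2$ there is a potential on $\RR^n$ satisfying \eqref{eq:assV} with $\Gamma_h=0<\gamma_h$, and a state with $N_\infty(T)<\infty$ which does not converge to $\Pi$.
\end{theo}

\noindent
{\bf Remarks.} 1. For $n=1$ the flow of \eqref{eq:SDE} preserves order. Given $X_0,Y_0$, the sign of $Z_t$ is therefore fixed, and
\[
D(t)\leq\EE|Z_t|=\EE\,\big|\EE(Z_t\mid X_0,Y_0)\big|\leq Ce^{-\gamma_ht}
\]
by the spectral gap. Thus $\Gamma_h=\gamma_h$, in agreement with \cite{BZ}. In that dimension \cite{BZ} gives more: the endpoint $\theta=\gamma_h$ for all $V$, and a class of non-positive data. Our upper bounds extend by linearity to the span of the states with $N_q(T)<\infty$, with $\Pi$ replaced by $(\tr T)\Pi$.

\noindent
2. In case (d), $\Gamma_h$ obeys the same Eyring--Kramers law as $\gamma_h$, including the prefactor. For that law see \cite{BGK,HKN}.

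\noindent
3. Theorem~\ref{t:gap} does not cover potentials with several separated global minima, such as a symmetric double well. For those, when $n\geq2$, we only have Theorem~\ref{t:rate}. We also do not decide the endpoint $\theta=\sigma_h$ when $\sigma_h\leq\gamma_h$, and we do not track the dependence of $C$ on $h$.

\medskip

Jump operators of the form $a_j$ were proposed for preparing $\Pi$ by Leng--Ding--Chen--Lin \cite{LDCL}. The closest work to ours is \cite{BZ}. From it we take the conjugation by $\nu$, the function $F$, and the idea in its appendix of combining a nonlinear function of $F$ with hypercontractivity. That paper also mentions an earlier probabilistic argument giving the rate $\gamma_h/2$. Its proofs use the ordering of the line, which we replace by an estimate on the block of $T$ orthogonal to $\nu$.

Convergence of $Z_t$ to zero is known as synchronization by noise. It was proved for small noise by Martinelli--Scoppola \cite{MS} and Tearne \cite{Te}, and under local stability assumptions by Baxendale \cite{Ba} and Flandoli--Gess--Scheutzow \cite{FGS}. Theorem~\ref{t:gap} supplies rates in terms of $\gamma_h$.

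Theorem~\ref{t:fail} rests on a gradient diffusion with additive noise whose top Lyapunov exponent is positive. We know of no earlier example in the plane. The construction is guided by a calculation of Burdzy--Chen--Jones \cite[Proposition 2.3]{BCJ}: for reflected Brownian motion, a circular obstacle contributes exactly zero to the exponent. We smooth the obstacle and show that a weak drift towards it makes the contribution positive. In three dimensions, reflection off a small ball in a torus already prevents synchronization \cite{BCP}.

Our assumptions on $V\in C^\infty(\RR^n;\RR)$ are those of \cite{BZ}, written in $n$ variables. With $V''$ denoting the Hessian and $C_0,C_1>0$, they are
\begin{equation}
\partial^\alpha V=\mathcal O(\la x\ra),\ \ |\alpha|\geq1,\qquad
V''\geq-C_0,\qquad x\cdot\nabla V\geq|x|^2/C_1-C_1 .
\label{eq:assV}
\end{equation}
Then $H=-h^2\Delta+|\nabla V|^2-h\Delta V$ has compact resolvent, $\ker H=\mathbb C\nu$, and $\gamma_h>0$. As in \cite{BZ}, $e^{t\cL}$ is the minimal semigroup of Davies \cite{Da}. We write $T_t:=e^{t\cL}T$.

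\section{The stochastic flow and the block decomposition}

Put
\[
Q:=\tfrac12h\Delta-\nabla V\cdot\nabla,\qquad P_t:=e^{tQ},\qquad
\cE(f):=\tfrac12h\int|\nabla f|^2d\mu .
\]
Multiplication by $\nu$ turns $-Q$ into $H/2h$ and $h\partial_j$ into $a_j$. In particular,
\begin{equation}
\Var_\mu(f)\leq\gamma_h^{-1}\cE(f).
\label{eq:poincare}
\end{equation}
Let $\phi_t(x)$ be the solution of the first equation in \eqref{eq:SDE} starting at $x$. Since the noise is additive and $\nabla V$ grows at most linearly, $\phi_t$ is a diffeomorphism defined for every continuous path $W$, and it depends continuously on that path. We have $X_t=\phi_t(X_0)$, $Y_t=\phi_t(Y_0)$ and $P_tf=\EE f\circ\phi_t$. Both $X_t$ and $Y_t$ have law $\mu$. The Jacobian $J_t:=\partial_x\phi_t$ and the difference $Z_t$ satisfy
\begin{equation}
\dot J_t=-V''(\phi_t)J_t,\qquad \|J_t\|\leq e^{C_0t},\qquad
\dot Z_t=-\Big(\int_0^1V''(X_t-\tau Z_t)\,d\tau\Big)Z_t .
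\label{eq:jac}
\end{equation}

The following is the probabilistic form of the kernel equation in \cite[Lemma 1]{BZ}.

\begin{lemm}
\label{l:flow}
For $f,g\in L^2(\mu)$,
\begin{equation}
e^{t\cL}\big(|\nu f\ra\la\nu g|\big)=\EE\,|\nu(f\circ\phi_t)\ra\la\nu(g\circ\phi_t)| .
\label{eq:flow}
\end{equation}
\end{lemm}

\begin{proof}
The minimal semigroup is the sum of the Dyson series
\begin{gather*}
e^{t\cL}T=\sum_{k\geq0}h^{-k}\sum_{j_1,\dots,j_k}\int_{0<s_1<\dots<s_k<t}KTK^*\,ds,\\
K=e^{-s_1H/2h}a_{j_1}e^{-(s_2-s_1)H/2h}\cdots a_{j_k}e^{-(t-s_k)H/2h}.
\end{gather*}
It\^o's formula gives, first for eigenfunctions of $Q$ and then by density for all $f\in L^2(\mu)$,
\[
f\circ\phi_t=P_tf+\sqrt h\sum_j\int_0^t(\partial_jP_{t-s}f)\circ\phi_s\,dW^j_s .
\]
We iterate this identity as in \cite{VK}. After $k+1$ steps the remainder is orthogonal to the Wiener chaoses of order at most $k$. Hence the $k$th chaos of $\nu(f\circ\phi_t)$ is the iterated integral with kernel $h^{-k/2}K(\nu f)$. The chaos expansion converges in $L^2$, and the It\^o isometry identifies the right side of \eqref{eq:flow} with the Dyson series.
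\end{proof}

In particular, $e^{t\cL}$ preserves the trace, and the position density of $T_t$ is $P_td$. For a state $T$, let $\Pi^\perp:=I-\Pi$ and
\[
T^\perp:=\Pi^\perp T\Pi^\perp,\qquad \ell(T):=\tr T^\perp=1-\tr\Pi T,\qquad w(T):=\Pi^\perp T\nu .
\]
Lemma~\ref{l:flow} gives
\begin{equation}
\ell(T_t)=\EE\Var_\mu(F\circ\phi_t)=\tfrac12\EE\|F(X_t)-F(Y_t)\|^2 .
\label{eq:ell}
\end{equation}
Let $T_*$ be the state with integral kernel $\nu(x)\nu(y)e^{-|x-y|^2}$. It is a Gaussian average of the states $|\nu e^{i\xi\cdot x}\ra\la\nu e^{i\xi\cdot x}|$, and it has $d=1$ and $\tr HT_*=2nh^2$. For this state \eqref{eq:ell} reads
\begin{equation}
\ell(e^{t\cL}T_*)=D(t).
\label{eq:Tstar}
\end{equation}

The next lemma reduces the trace norm to the scalar $\ell$, with no loss of a square root.

\begin{lemm}
\label{l:block}
For every state $T$, the function $t\mapsto\ell(T_t)$ is nonincreasing, and
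\begin{gather}
\ell(T_t)\leq\|T_t-\Pi\|_{\Lone}\leq2\ell(T_t)+2\|w(T_t)\|,
\label{eq:block1}\\
\|w(T_{t+1})\|\leq e^{-\gamma_h}\|w(T_t)\|+\ell(T_t).
\label{eq:block2}
\end{gather}
\end{lemm}

\begin{proof}
Write $\ell=\ell(T)$ and $w=w(T)$. Then
\[
T=(1-\ell)\Pi+|w\ra\la\nu|+|\nu\ra\la w|+T^\perp ,
\]
and this decomposition, applied to $T_t$, gives \eqref{eq:block1}. Taking $g=1$ in \eqref{eq:flow}, we find
\[
T_s=(1-\ell)\Pi+|e^{-sH/2h}w\ra\la\nu|+|\nu\ra\la e^{-sH/2h}w|+e^{s\cL}T^\perp .
\]
The last term is positive and has trace $\ell$. Hence $\ell(T_s)\leq\ell$ and, since $w\perp\nu$, also $\|w(T_s)\|\leq e^{-\gamma_hs}\|w\|+\ell$. Now replace $T$ by $T_t$.
\end{proof}

\section{Smoothing and proof of Theorem \ref{t:rate}}

In this section $h$ is fixed and $\|\cdot\|_r$ is the norm of $L^r(\mu)$. We use two properties of $P_t$. The first is Wang's Harnack inequality \cite{Wa}, \cite[\S5.6]{BGL}. Since $V''\geq-C_0$, there is a constant $C$ such that
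\begin{equation}
(P_1g(z))^2\leq e^{C|x-z|^2}P_1(g^2)(x),\qquad g\geq0,\quad x,z\in\RR^n .
\label{eq:harnack}
\end{equation}
The second is hypercontractivity:
\begin{equation}
\text{for $1<r,m<\infty$ and $s$ large, }P_s:L^r(\mu)\to L^m(\mu)\text{ is bounded.}
\label{eq:hyper}
\end{equation}
To see this, let $\|f\|_2=1$ and $\varphi=\nu f$. The Euclidean logarithmic Sobolev inequality and \eqref{eq:assV} give
\[
\int|f|^2\log|f|^2d\mu\leq\int\big(|\nabla\varphi|^2+2h^{-1}V|\varphi|^2\big)dx\leq C(\cE(f)+1).
\]
Together with \eqref{eq:poincare}, this implies a logarithmic Sobolev inequality for $\mu$. Gross's theorem then gives \eqref{eq:hyper}; see \cite{Gr} and \cite[\S\S5.1--5.2]{BGL}.

\begin{prop}
\label{p:smooth}
For $q>1$ and $1<p<2$ there are $s,C>0$ such that, for all states $T$ and all $t\geq0$,
\[
\ell(T_{t+s})\leq CN_q(T)D(t)^{p/2}.
\]
\end{prop}

\begin{proof}
We may assume that $q<\infty$. By \eqref{eq:ell}, the claim is an inequality between quantities which are homogeneous of degree two in $F$ and continuous on $H^1(\mu;\ell^2)\cap L^{2q}(\mu;\ell^2)$. So it suffices to treat $F\in C_c^\infty(\RR^n;\mathbb C^N)$, with constants independent of $N$.

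Put $\alpha=2/p-1>0$ and $\Phi=\|F\|^\alpha F$. For vectors $a,b$ we have
\[
\operatorname{Re}\big\la\|a\|^\alpha a-\|b\|^\alpha b,a-b\big\ra
\geq\tfrac12(\|a\|^\alpha+\|b\|^\alpha)\|a-b\|^2\geq2^{-1-\alpha}\|a-b\|^{2+\alpha}.
\]
Therefore
\begin{gather*}
\|F(x)-F(y)\|^2\leq C\|\Phi(x)-\Phi(y)\|^p,\\
\|\nabla\Phi\|^p\leq CG,\qquad G:=d+d^{1-p/2}\|\nabla F\|^p .
\end{gather*}
Define $r\in(1,q)$ by $1/r=p/2+(1-p/2)/q$. H\"older's inequality gives $\|G\|_r\leq CN_q(T)$.

Let $m=2/(2-p)$, and fix $s>1$ so that $P_{s-1}:L^r(\mu)\to L^m(\mu)$ is bounded. The function $G_*:=\big(P_1((P_{s-1}G)^2)\big)^{1/2}$ satisfies $\|G_*\|_m\leq CN_q(T)$, since $m\geq2$. By \eqref{eq:harnack}, $P_sG(z)\leq CG_*(x)$ whenever $|z-x|\leq1$.

If $|x-y|\leq1$, we integrate $\nabla(\Phi\circ\phi_s)$ along the segment from $x$ to $y$ and use \eqref{eq:jac}:
\begin{align*}
\EE\|F(\phi_s(x))-F(\phi_s(y))\|^2&\leq C|x-y|^p\int_0^1P_sG(x+\tau(y-x))\,d\tau\\
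&\leq C|x-y|^pG_*(x).
\end{align*}
If $|x-y|>1$, the left side is at most $2P_sd(x)+2P_sd(y)\leq C(G_*(x)+G_*(y))$. The Markov property and H\"older's inequality now give
\begin{align*}
\ell(T_{t+s})&\leq C\,\EE\big[\min(|Z_t|,1)^p(G_*(X_t)+G_*(Y_t))\big]\\
&\leq C\big(\EE\min(|Z_t|,1)^2\big)^{p/2}\|G_*\|_m .
\end{align*}
Finally, $\min(|z|,1)^2\leq2(1-e^{-|z|^2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rate}]
Choose $\theta'\in(\theta,\sigma_h)$. Proposition~\ref{p:smooth}, with $p$ close to $2$, gives $\ell(T_t)\leq CN_q(T)e^{-\theta't}$ for all $t\geq0$. Since $\theta\leq\gamma_h$, iterating \eqref{eq:block2} gives, for $k\in\mathbb N$,
\[
\|w(T_k)\|\leq e^{-\theta k}+CN_q(T)\sum_{j<k}e^{-\theta(k-1-j)}e^{-\theta'j}\leq CN_q(T)e^{-\theta k}.
\]
By \eqref{eq:block1} this proves \eqref{eq:main} at integer times. Contractivity of $e^{t\cL}$ gives it at all times.

Conversely, suppose that \eqref{eq:main} holds for some $\theta$. Taking $T=T_*$ and using \eqref{eq:Tstar} and \eqref{eq:block1}, we get $\theta\leq\sigma_h$. Next, let $f_1$ be a real eigenfunction of $-Q$ with eigenvalue $\gamma_h$. Take $T=|\nu f\ra\la\nu f|$ with $f\in C_c^\infty(\{f_1>0\})$ normalized. Then $d=|f|^2$ is not orthogonal to $f_1$, so $e^{\gamma_ht}(P_td-1)$ has a nonzero limit in $L^2(\mu)$, and hence in $L^1(\mu)$. Testing against multiplication operators shows that $\|T_t-\Pi\|_{\Lone}\geq\|P_td-1\|_1$. Thus $\theta\leq\gamma_h$.

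If $T_*$ converges to $\Pi$, then $D(t)\to0$. If $D(t)\to0$, then Proposition~\ref{p:smooth} and Lemma~\ref{l:block} give convergence whenever $N_q(T)<\infty$. These states are dense among all states, and contractivity completes the proof.
\end{proof}

\section{The synchronization rate and proof of Theorem \ref{t:gap}}

Here $\|\cdot\|$ is the norm of $L^2(\mu)$. On vector-valued and on $n\times n$ matrix-valued functions, respectively, define
\[
A_1\omega:=-Q\omega+V''\omega,\qquad A_2u:=-Qu+V''u+uV''.
\]
Multiplication by $\nu$ turns these into self-adjoint Schr\"odinger operators with potentials $|\nabla V|^2/2h+\mathcal O(\la x\ra)$. They have compact resolvents, and their eigenfunctions become Schwartz functions after multiplication by $\nu$. Let $\alpha_1,\alpha_2$ be their lowest eigenvalues.

\begin{lemm}
\label{l:second}
We have $\sigma_h\geq\alpha_2$.
\end{lemm}

\begin{proof}
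Let $A_2u=\alpha u$. By It\^o's formula and \eqref{eq:jac}, the process $e^{\alpha t}J_t^{\mathsf T}u(X_t)J_t$ is a martingale. So the bounded operator $u\mapsto\EE[J_t^{\mathsf T}(u\circ\phi_t)J_t]$ agrees with $e^{-tA_2}$ on an orthonormal basis, and the two are equal. Applying \eqref{eq:poincare} to the components of $\phi_t$, we obtain
\[
D(t)\leq\EE|Z_t|^2\leq\frac h{\gamma_h}\int\EE\tr(J_t^{\mathsf T}J_t)\,d\mu
=\frac h{\gamma_h}\la e^{-tA_2}I,I\ra\leq\frac{nh}{\gamma_h}e^{-\alpha_2t}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gap}(a)]
We show that $\alpha_2>\alpha_1\geq\gamma_h$. Comparisons of this kind between Witten Laplacians of different degrees are classical for uniformly convex potentials; see \cite{Sj}.

Let $u$ be a real normalized ground state of $A_2$. Applying $A_1\geq\alpha_1$ to its columns gives
\[
\alpha_2\geq\alpha_1+\int\tr(uV''u^{\mathsf T})\,d\mu .
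\]
If $\alpha_2\leq\alpha_1$, then $uV''=0$ everywhere, since $V''\geq0$. The map $\nabla V$ is onto, because $V(x)-\xi\cdot x$ attains its minimum for every $\xi$. By Sard's theorem, $V''$ is then invertible on a nonempty open set, and $u$ vanishes there. Since $|\Delta(\nu u)|\leq C|\nu u|$ locally, unique continuation gives $u=0$, a contradiction. Thus $\alpha_2>\alpha_1$.

Now let $A_1\omega=\alpha_1\omega$ with $\omega\neq0$. Differentiating this equation shows that $u_{ij}:=\partial_i\omega_j-\partial_j\omega_i$ satisfies $A_2u=\alpha_1u$. Hence $u=0$ and $\omega=\nabla f$, where $f\in H^1(\mu)$ by \eqref{eq:poincare}. As $f$ is not constant, there is an eigenfunction $f_k$ of $-Q$, with eigenvalue $\gamma'\geq\gamma_h$, such that $\la\nabla f,\nabla f_k\ra\neq0$. But $A_1\nabla f_k=\gamma'\nabla f_k$, so $\alpha_1=\gamma'\geq\gamma_h$. Lemma~\ref{l:second} gives $\sigma_h>\gamma_h$.
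\end{proof}

In the remaining cases $V$ has a unique global minimum $x_0$, which is nondegenerate. Let $\kappa_0>0$ be the least eigenvalue of $V''(x_0)$. Inserting a linear function in \eqref{eq:poincare} and using Laplace's method, we get
\begin{equation}
\gamma_h\leq\kappa_0+o(1),\qquad h\to0 .
\label{eq:gamup}
\end{equation}
For any ball $B$ centered at $x_0$ we have $\mu(B^c)\to0$. Splitting $f$ into its mean and the rest, we also get, for $\eta>0$,
\begin{equation}
\int_{B^c}|f|^2d\mu\leq(1+\eta)\gamma_h^{-1}\cE(f)+(1+\eta^{-1})\mu(B^c)\|f\|^2 .
\label{eq:outB}
\end{equation}
A second localization estimate is the following. Let $K(x)$ be a smooth symmetric matrix with $\eta\leq K\leq I$, equal to $I$ near infinity. Expanding $\|\nabla f-h^{-1}fK\nabla V\|^2\geq0$ and integrating by parts gives
\begin{equation}
\cE(f)\geq\int\Big(\frac\eta{2h}|\nabla V|^2-\frac12\Div(K\nabla V)\Big)|f|^2d\mu .
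\label{eq:hardy}
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:gap}(b)]
Choose $B$ so that $V''\geq\frac34\kappa_0$ on $B$. Since $x_0$ is the only critical point, \eqref{eq:hardy} with $K=I$ gives $\int_{B^c}|f|^2d\mu\leq Ch(\cE(f)+\|f\|^2)$. For small $h$ it follows that
\[
\la A_2u,u\ra\geq\cE(u)+\tfrac32\kappa_0\|u\|^2-2(C_0+\kappa_0)\int_{B^c}|u|^2d\mu
\geq(\tfrac32\kappa_0-Ch)\|u\|^2 .
\]
Lemma~\ref{l:second} and \eqref{eq:gamup} give $\sigma_h>\gamma_h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gap}(c)]
Choose $B$ so that $V''\geq\kappa:=\kappa_0/2$ on $B$. By \eqref{eq:jac},
\[
\tfrac d{dt}\log|Z_t|\leq-\kappa+(C_0+\kappa)\big(\one_{B^c}(X_t)+\one_{B^c}(Y_t)\big).
\]
By \eqref{eq:outB} with $\eta=1$, we have $Q+\frac12\gamma_h\one_{B^c}\leq\gamma_h\mu(B^c)$ as quadratic forms. The Feynman--Kac formula then gives
\[
\EE\exp\Big(\tfrac12\gamma_h\int_0^t\one_{B^c}(X_s)\,ds\Big)\leq e^{\gamma_h\mu(B^c)t},
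\]
and the same holds for $Y$. Let $p=\gamma_h/(8(C_0+\kappa))$, which is at most $1$ for small $h$ by \eqref{eq:gamup}. H\"older's inequality with exponents $2,4,4$ yields
\[
D(t)\leq\EE|Z_t|^p\leq\big(\EE|Z_0|^{2p}\big)^{1/2}e^{-p\kappa t+\gamma_h\mu(B^c)t/2}.
\]
Since $\mu(B^c)\to0$, this proves the claim.
\end{proof}

To get the sharp constant in (d) we replace H\"older's inequality by a Lyapunov function for the pair $(X_t,Y_t)$.

\begin{proof}[Proof of Theorem \ref{t:gap}(d)]
Fix $0<\varepsilon<\frac12$ and write $\gamma=\gamma_h$. Inserting in \eqref{eq:poincare} a cutoff around a second local minimum shows that $\gamma\leq e^{-c_0/h}$ for some $c_0>0$ and small $h$. Choose $\delta,\kappa>0$ so that $V''\geq\kappa$ within distance $3\delta$ of each local minimum, and $V-V(x_0)\leq c_0/4$ on $B(x_0,2\delta)$. Let $B=B(x_0,\delta)$, and let $U$ be the union of the balls of radius $\delta$ around all the local minima. Define $B',U'$ in the same way with radius $\delta/2$. Put $\beta=(1-\varepsilon)\gamma$ and $p=\gamma/\kappa$, and choose a smooth function $v$ with
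\[
\beta\one_{B^c}+pC_0\one_{U^c}\leq v\leq\beta\one_{(B')^c}+pC_0\one_{(U')^c}.
\]

\emph{Step 1: a form bound.} At each critical point $z$, let $\pi_z$ be the projection onto the negative eigenspaces of $V''(z)$. Use \eqref{eq:hardy} with $K(z)=\pi_z+\eta(I-\pi_z)$, where $\eta$ is small. At $z$ the term $-\frac12\Div(K\nabla V)$ equals $-\frac12\tr(K(z)V''(z))$. So it is at least $-C\eta$ near the minima and at least $c_1>0$ near the other critical points, with $C,c_1$ independent of $\eta$. Elsewhere the first term in \eqref{eq:hardy} dominates as $h\to0$. As $\eta$ is arbitrary,
\[
c_1\int_{(U')^c}|f|^2d\mu\leq\cE(f)+o(1)\|f\|^2 .
\]
We combine this with \eqref{eq:outB}, for $B'$ and with $\eta=\varepsilon/4$ there. Since $p=\mathcal O(\gamma)$ and $\gamma\to0$,
\begin{equation}
\int v|f|^2d\mu\leq(1-\varepsilon/2)\cE(f)+o(\gamma)\|f\|^2 .
\label{eq:form}
\end{equation}

\emph{Step 2: a weight.} Let $u>0$ be the normalized principal eigenfunction of $Q+v$, so that $(Q+v)u=\lambda u$ with $\lambda\geq0$. Since $\lambda+\cE(u)=\int vu^2d\mu$, \eqref{eq:form} shows that $\lambda=o(\gamma)$ and $\cE(u)=o(\gamma)$. By \eqref{eq:poincare}, $\|u-1\|\to0$.

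On $B(x_0,2\delta)$ the density of $\mu$ is at least $ce^{-c_0/2h}$. Let $\bar u$ be the Lebesgue mean of $u$ on that ball. The Poincar\'e inequality of the ball and $\cE(u)\leq e^{-c_0/h}$ give
\[
\|u-\bar u\|_{L^2(B(x_0,2\delta),dx)}\leq Ce^{-c_0/5h}.
\]
Moreover, $(Q+v-\lambda)(u-\bar u)=\mathcal O(\gamma)\bar u$. When a ball of radius $h$ is rescaled to unit size, $hQ$ becomes uniformly elliptic with bounded coefficients. The local maximum estimate therefore gives
\[
\sup_{\overline B}|u-\bar u|\leq C\big(h^{-n/2}e^{-c_0/5h}+\gamma\bar u\big).
\]
Since $\|u-1\|\to0$ and $\mu(B)\to1$, it follows that $u\to1$ uniformly on $\overline B$. After multiplying $u$ by a constant we have $1\leq u\leq1+\varepsilon$ on $\overline B$. Outside $B$ we have $Qu=(\lambda-v)u\leq0$, and the diffusion reaches $\overline B$ almost surely. Optional stopping gives $u\geq1$ everywhere.

\emph{Step 3: the Lyapunov function.} Put
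\[
\Psi_t:=u(X_t)+u(Y_t)-1\geq\max(u(X_t),u(Y_t))\geq1,\qquad G_t:=\min(|Z_t|,2\delta)^p .
\]
The drift of $\Psi_t$ is at most $2\lambda\Psi_t-(vu)(X_t)-(vu)(Y_t)$. The process $G_t$ is locally Lipschitz in $t$. By \eqref{eq:jac}, for almost every $t$,
\[
\dot G_t/G_t\leq\begin{cases}-p\kappa=-\gamma,&\text{if }X_t,Y_t\in B,\\
0,&\text{if }X_t\in U\text{ or }Y_t\in U,\\
pC_0,&\text{always.}\end{cases}
\]
There is no It\^o cross term between $\Psi_t$ and $G_t$. We bound the drift of $\Psi_tG_t$, divided by $\Psi_tG_t$, in three cases.

If both points lie in $B$, it is at most $2\lambda-\gamma$. If exactly one does, say $X_t$, then $\Psi_t\leq(1+\varepsilon)u(Y_t)$, and it is at most $2\lambda-\beta/(1+\varepsilon)$. If neither does, then
\[
(vu)(X_t)+(vu)(Y_t)\geq\big(\beta+pC_0\one_{\{X_t,Y_t\notin U\}}\big)\Psi_t,
\]
and it is at most $2\lambda-\beta$.

So, with $\theta=\beta/(1+\varepsilon)-2\lambda$, the process $e^{\theta t}\Psi_tG_t$ is a nonnegative local supermartingale, integrable at $t=0$. For small $h$ we have $p\leq2$, and hence $D(t)\leq C\,\EE G_t\leq C'e^{-\theta t}$. This shows that $\liminf_{h\to0}\sigma_h/\gamma_h\geq(1-\varepsilon)/(1+\varepsilon)$, and $\varepsilon$ was arbitrary.
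\end{proof}

\section{A positive Lyapunov exponent and proof of Theorem \ref{t:fail}}

Let $n=2$. Replacing $V(x)$ by $V(cx)$ only rescales space and time in \eqref{eq:SDE}. Replacing $(V(x),2)$ by $(\frac h2V(\sqrt{2/h}\,x),h)$ only rescales space. So we take $h=2$, and consider smooth radial potentials equal to $c|x|^2+\mathrm{const}$, $c>0$, outside a compact set. Then $Q=\Delta-\nabla V\cdot\nabla$.

The direction $\xi\in\mathbb S^1$ of a vector transported by $J_t$ forms, together with $X_t$, a diffusion with generator
\[
\mathcal G=Q-\big(V''(x)\xi-\la V''(x)\xi,\xi\ra\xi\big)\cdot\partial_\xi .
\]
We call a probability measure $m$ on $\RR^2\times\mathbb S^1$ \emph{stationary} if its first marginal is $\mu$ and $\int\mathcal Gf\,dm=0$ for all $f\in C_c^\infty$. Its Lyapunov exponent is given by the Furstenberg--Khasminskii formula,
\[
\lambda(m):=-\int\la V''(x)\xi,\xi\ra\,dm .
\]

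Let $s=\log|x|$, and let $\rho(s)$ be a constant multiple of $e^{-V}$. With primes denoting derivatives in $s$, put
\[
b:=\rho'/\rho,\qquad \beta:=\tfrac12b'-b,\qquad \cA:=\partial_s^2+b\partial_s=\rho^{-1}\partial_s\rho\,\partial_s .
\]
The function $\rho$ is bounded, $b$ and $b'$ are $\mathcal O(e^{2s})$, and $\beta=0$ for large $s$. Until the end of the proof of Lemma~\ref{l:trial}, $\la\cdot,\cdot\ra$ and $\|\cdot\|$ applied to functions of $s$ refer to $L^2(\RR,\rho\,ds)$.

The next lemma bounds $\lambda(m)$ from below by comparing the law of $\xi$, given $x$, to a Poisson kernel with parameter $g(s)$.

\begin{lemm}
\label{l:trial}
Let $g\in C^\infty(\RR)$ satisfy $0\leq g$, $\sup g<1$ and $g,g',g''=\mathcal O(e^{-2|s|})$. Put
\begin{gather*}
E_1:=\cA g-4g-\beta(1-g^2),\qquad E_2:=(g')^2-4g^2,\\
\Lambda:=\int\Big(\tfrac12b'-\beta g+\frac{gE_1}{1+g^2}-\frac{g^2E_2}{(1+g^2)^2}\Big)\rho\,ds,\\
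R:=\int\Big(E_1^2\Big(1+\log\frac1{1-g}\Big)+\frac{E_2^2}{(1-g)^2}\Big)\rho\,ds .
\end{gather*}
Then every stationary measure $m$ satisfies $\lambda(m)\int\rho e^{2s}ds\geq\Lambda-R$.
\end{lemm}

\begin{proof}
The radial and tangential eigenvalues of $-|x|^2V''$ are $b'-b$ and $b$. Let $\psi$ be the angle from the tangential direction $x^\perp$ to $\xi$. Then
\[
-|x|^2\la V''\xi,\xi\ra=\tfrac12b'-\beta\cos2\psi,
\]
and, on functions of $(s,\psi)$,
\[
|x|^2\mathcal G=\cA+\partial_\psi^2+\beta\sin2\psi\,\partial_\psi .
\]
Under $m$, the law of $s$ is proportional to $\rho e^{2s}ds$. Let $c_k(s)$ be the conditional expectation of $\cos2k\psi$ given $s$, so that $c_0=1$ and $|c_k|\leq1$. Then
\begin{equation}
\lambda(m)\int\rho e^{2s}ds=\int(\tfrac12b'-\beta c_1)\rho\,ds .
\label{eq:lam}
\end{equation}
Testing stationarity on $\chi(s)\cos2k\psi$, with $\chi\in C_c^\infty(\RR)$, gives
\[
k^{-1}\cA c_k-4kc_k+\beta(c_{k+1}-c_{k-1})=0,\qquad k\geq1 .
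\]
This holds in the sense of distributions, and it implies that all the $c_k$ are smooth. Substituting $g^k$ for $c_k$ in the left side gives
\[
e_k:=g^{k-1}E_1+(k-1)g^{k-2}E_2 .
\]
These functions decay geometrically in $k$, in both $L^1(\rho\,ds)$ and $L^2(\rho\,ds)$. The differences $u_k:=c_k-g^k$ satisfy $u_0=0$, $|u_k|\leq2$ and
\begin{equation}
k^{-1}\cA u_k-4ku_k+\beta(u_{k+1}-u_{k-1})=-e_k .
\label{eq:uk}
\end{equation}

We first estimate the $u_k$. Let $\zeta(s)=\zeta_0(s/L)$, where $\zeta_0\in C_c^\infty(\RR;[0,1])$ equals $1$ near $0$. Then
\[
\la\cA u_k,\zeta^2u_k\ra=\|\zeta'u_k\|^2-\|(\zeta u_k)'\|^2\leq C/L .
\]
Pair \eqref{eq:uk} with $\zeta^2u_k$ and sum over $k\leq N$. The terms containing $\beta$ telescope. Using $|\la e_k,\zeta^2u_k\ra|\leq2k\|\zeta u_k\|^2+\|e_k\|^2/8k$ and letting $L\to\infty$, we obtain
\[
\sum_{k=1}^N4k\|u_k\|^2\leq R_0+2\int|\beta u_Nu_{N+1}|\rho\,ds,\qquad
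R_0:=\sum_{k\geq1}\frac{\|e_k\|^2}{4k}.
\]
The integral is bounded in $N$, because $\beta\in L^1(\rho\,ds)$. Hence $\|u_N\|\to0$, and then the integral tends to $0$, because $\beta$ is bounded. Thus $\sum4k\|u_k\|^2\leq R_0$, and the Cauchy--Schwarz inequality gives
\begin{equation}
\sum_{k\geq1}|\la e_k,u_k\ra|\leq R_0\leq R .
\label{eq:R}
\end{equation}
The last inequality uses $\sum_{k\geq1}g^{2k-2}/k\leq1-\log(1-g^2)$ and $\sum_{k\geq2}(k-1)g^{2k-4}=(1-g^2)^{-2}$.

Next, pair \eqref{eq:uk} with $(-1)^kg^k$ and move $\cA$ onto $g^k$. The same cutoff and the decay of $g$ justify this. Summing over $k$ and shifting the index in the terms containing $\beta$, we get
\[
\sum_{k\geq1}(-1)^k\la e_k,u_k\ra-\la\beta,u_1\ra=-\sum_{k\geq1}(-1)^k\la e_k,g^k\ra .
\]
Since
\[
\sum_{k\geq1}(-1)^{k+1}e_kg^k=\frac{gE_1}{1+g^2}-\frac{g^2E_2}{(1+g^2)^2},
\]
the right side of \eqref{eq:lam} equals $\Lambda+\sum(-1)^{k+1}\la e_k,u_k\ra$. Now use \eqref{eq:R}.
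\end{proof}

\begin{prop}
\label{p:positive}
There is a smooth radial potential, equal to $c|x|^2+\mathrm{const}$ outside a compact set, for which $\lambda(m)>0$ for every stationary measure $m$.
\end{prop}

\begin{proof}
Let $\varepsilon>0$ be small, and put $\delta=\varepsilon^2$, $\tau=\delta^3$ and $L=\varepsilon^{-3}$. All constants below are independent of $\varepsilon$. Mollify $|s|$ to obtain a smooth function $M\geq0$ with $|M'|\leq1$ and $M(s)=|s|$ for $|s|\geq\tau$. Set
\[
g:=(1-\delta)e^{-2M},\qquad \omega:=g'+2g\in[0,4g].
\]
Note that $\omega=0$ for $s\geq\tau$. Fix a smooth nondecreasing function $\chi$ with $\chi(s)=0$ for $s\leq0$ and $\chi(s)=1$ for $s\geq1$. We define $\rho$, and hence $V$, by $\rho(1)=1$ and
\begin{align*}
b={}&\frac{2\omega}{1-g^2}-\varepsilon\chi'(s-1)\\
&-\varepsilon^2\chi(s-2)(1-\chi(s-L))-\chi(s-L)e^{2(s-L)} .
\end{align*}
The first term is a smoothed circular obstacle, and the second is a weak drift towards it. The last two terms confine the diffusion at a small cost.

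We have $b\geq0$ for $s\leq\tau$, $b=0$ on $[\tau,1]$, and $b\leq0$ for $s\geq1$. Hence $\rho\leq1$. For $s\leq-\tau$ we have $g=(1-\delta)|x|^2$ and $b=4g'/(1-g^2)$. There $\rho$ is a constant multiple of $(1+g)^2/(1-g)^2$, so $V$ is smooth at the origin. Since $1-g(-\tau)\leq3\delta$, we also get
\begin{equation}
\rho\leq36\,\delta^2(1-g)^{-2},\qquad s\leq-\tau .
\label{eq:rho}
\end{equation}
For $s\geq L+1$ we have $V=\frac12e^{-2L}|x|^2+\mathrm{const}$.

We now estimate $\Lambda-R$. The integrands vanish on $[\tau,1]$, together with $b$, so the two sides of that interval can be treated separately.

\emph{The region $s\leq\tau$.} Here $\omega=\frac12b(1-g^2)$. Differentiating this relation and using $g''-4g=\omega'-2\omega$ gives
\[
E_1=bg'(1-g)=\frac{2g'\omega}{1+g},\qquad |E_1|\leq16g^2 .
\]
Also $|E_2|\leq4g^2$, and $E_2=0$ for $|s|\geq\tau$. Integration by parts gives
\[
\int_{-\infty}^\tau(\tfrac12b'-\beta g)\rho\,ds
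=\frac12\int_{-\infty}^\tau b\big(\omega-(1-g)b\big)\rho\,ds
=-\int_{-\infty}^\tau\frac{\omega^2\rho}{(1+g)^2}\,ds .
\]
On $|s|\leq\tau$ we use $\rho\leq1$ and $1-g\geq\delta$. On $s\leq-\tau$ we use \eqref{eq:rho} and $ds=dg/2g$. The contribution of this region to $\Lambda-R$ is then bounded in absolute value by
\begin{equation}
C\tau\delta^{-2}+C\delta^2\int_0^{1-\delta}\frac{1-\log(1-g)}{(1-g)^2}\,dg\leq C\delta\log(1/\delta).
\label{eq:wall}
\end{equation}

\emph{The region $s\geq1$.} Here $g'=-2g$ and $g\leq e^{-2}$, so that $E_2=0$ and $E_1=-2gb-\beta(1-g^2)$. The contribution to $\Lambda$ is
\begin{align*}
&\int_1^\infty\Big(\frac{(1-g)^2}{2(1+g^2)}\,b'+\frac{2g(1-g)}{1+g^2}\,b\Big)\rho\,ds\\
&\qquad=\int_1^\infty\Big(-\frac{2g^2(1-g)^2}{(1+g^2)^2}\,b-\frac{(1-g)^2}{2(1+g^2)}\,b^2\Big)\rho\,ds,
\end{align*}
where we integrated by parts using
\[
\Big(\frac{(1-g)^2}{1+g^2}\Big)'=\frac{4g(1-g^2)}{(1+g^2)^2}.
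\]
Since $b\leq0$, the term linear in $b$ is nonnegative. Its integral over $[1,2]$ is at least $c\varepsilon$, with $c>0$. The quadratic term and the contribution to $R$ are bounded by $C\int_1^\infty(b^2+(b')^2)\rho\,ds$.

This last integral is $\mathcal O(\varepsilon^2)$. Indeed, on $[1,3]$ we have $b,b'=\mathcal O(\varepsilon)$. On $[3,L]$ we have $b=-\varepsilon^2$ and $\rho\leq e^{-\varepsilon^2(s-3)}$. The integral over $[L,\infty)$ is at most $C\rho(L)\leq Ce^{-1/\varepsilon}$.

Together with \eqref{eq:wall} this gives
\[
\Lambda-R\geq c\varepsilon-C\varepsilon^2\log(1/\varepsilon),
\]
which is positive for small $\varepsilon$. Lemma~\ref{l:trial} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:fail}]
Take $V$ from Proposition~\ref{p:positive}, rescaled so that it equals $|x|^2/2+\mathrm{const}$ near infinity. It satisfies \eqref{eq:assV}, and $V''$ is bounded and Lipschitz. By \eqref{eq:Tstar} and Lemma~\ref{l:block}, $D(t)$ decreases to a limit $D_\infty\geq0$.

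\emph{We first show that $D_\infty>0$.} Suppose not, so that $\EE\min(|Z_t|,1)\to0$. Put $\xi_t=Z_t/|Z_t|$, which is defined because $\phi_t$ is injective. The averages over $[0,t]$ of the laws of $(X_s,\xi_s)$ have first marginal $\mu$. They are therefore tight, and converge to some $m$ along a sequence $t_k\to\infty$. By \eqref{eq:jac},
\[
\dot Z_t=-\big(V''(X_t)+\mathcal O(\min(|Z_t|,1))\big)Z_t .
\]
It\^o's formula applied to $f(X_t,\xi_t)$, with $f\in C_c^\infty$, shows that $m$ is stationary. The same equation gives
\[
\lambda(m)=\lim_{k\to\infty}t_k^{-1}\big(\EE\log|Z_{t_k}|-\EE\log|Z_0|\big).
\]
But $\EE\log|Z_0|$ is finite, and $\EE\log|Z_t|\leq\log(2\int|x|\,d\mu)$. Hence $\lambda(m)\leq0$, which contradicts Proposition~\ref{p:positive}.

\emph{Next we exclude every state other than $\Pi$.} Let $\pi$ be a weak limit point of the time averages of the laws of $(X_t,Y_t)$. Its marginals are $\mu$. It is invariant under simultaneous rotations of $x$ and $y$ and, by the Feller property, under the evolution \eqref{eq:SDE}. Since $D_\infty>0$, its support contains a pair at some distance $r>0$.

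Wiener measure has full support, so $\supp\pi$ is preserved by $\phi_t\times\phi_t$ for every continuous driving path starting at $0$. Taking $\sqrt h\,W_s=sz/t$ and letting $t\to0$, we see that $\supp\pi$ is preserved by $(x,y)\mapsto(x+z,y+z)$ for every $z\in\RR^2$. Hence $\supp\pi$ contains all pairs at distance $r$.

Suppose that $\ell(T_t)\to0$, and let $f$ be a component of $F$. By \eqref{eq:ell}, $\EE|f(X_t)-f(Y_t)|^2\to0$. All the marginals are $\mu$, so we can approximate $f$ in $L^2(\mu)$ by bounded continuous functions and conclude that $\int|f(x)-f(y)|^2d\pi=0$. By Jensen's inequality and the invariance of $\pi$, the same holds for $P_1f$, which is continuous by elliptic regularity. Thus $P_1f(x)=P_1f(y)$ whenever $|x-y|=r$. Any two points of the plane are joined by a chain of steps of length $r$, so $P_1f$ is constant, and then so is $f$. This means that $T=\Pi$. Since $\ell(T_t)=1-\tr\Pi T_t$ is monotone, the first statement follows.

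Finally, for $n>2$ use the potential $V(x_1,x_2)+\frac12\sum_{j>2}x_j^2$. It satisfies \eqref{eq:assV}, and the first two components of $Z_t$ are those of the planar example. So for every $n\geq2$ the function $D(t)$ stays bounded away from $0$. Hence $\Gamma_h=0$, and by \eqref{eq:Tstar} the state $T_*$ does not converge to $\Pi$.
\end{proof}

\end{document}
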